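\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf k}
\newcommand{\HH}{\mathbf H}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\LL}{\mathbb L}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Moduli of embedded singularities]
{Moduli schemes of embedded singularities of arbitrary dimension}
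\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14B07, 14C05, 14D22, 14E18, 13B40}
\maketitle
\tableofcontents

\section*{Introduction}

The Hilbert scheme gathers in one object the closed subschemes of a
projective space that share a Hilbert polynomial, and many moduli spaces
are built from it. Its local counterpart should gather the closed
subschemes of $(\kk^N,0)=\Spec\kk[[X_1,\dots,X_N]]$ that share a
Hilbert--Samuel polynomial $p$. Such a space is in general of infinite
dimension and has to be reached through truncations. Elias constructed it
for Cohen--Macaulay curves over an algebraically closed field,
\cite[Theorem 3.8]{Eli}. He pro-represented the functor of families over
affine schemes of finite type by a limit of schemes of finite type with
affine transition maps.

Our aim is to construct the moduli scheme with no restriction on the
dimension, the depth or the base, and to describe it. The main result,
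Theorem~\ref{main}, gives for every $N$ and every $p$ a scheme $\HH_{N,p}$
over $\mathbb Z$, affine over a quasi-projective scheme, whose points with
values in an arbitrary ring $A$ are the ideals $I\subset A[[X]]$ such that
$$
A[[X]]/(I+(X)^n)\ \text{ is locally free of rank $p(n-1)$ for all $n\ge g$.}
$$
Here $g$ is the Gotzmann number of $p$. Over a field these are all the
ideals with polynomial $p$. Over a Noetherian ring they are the flat
families with fibers of polynomial $p$ whose $g$-th truncation is flat. On
the open set of singularities of positive depth, ``$n\ge g$'' can be
replaced by ``$n\gg0$'', so no choice is left in the moduli problem. In
depth zero this replacement can destroy representability. For $\deg p=1$
the open set of positive depth gives back the functor of Elias.

To work with this scheme one has to recognize the truncations of its points.
Let $\beta(n)$ be the least $m$ such that every ideal with the right Hilbert
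function up to order $m$ agrees up to order $n$ with a point of the moduli
scheme. For Cohen--Macaulay curves Elias proved that $\beta(n)$ is finite,
\cite[Theorem 1.9]{Eli}, with no estimate of its growth. We prove that it is
always finite, and that
\begin{itemize}
\item for curves of multiplicity $e_0$ and any depth, $\beta(n)=n+O(1)$ if
$N\le3$ or $e_0\le3$;
\item for all other pairs $(N,e_0)$, $\beta(n)=O(n)$, and the maximum of
$\beta(n)$ over finitely many suitable $p$ is at least $2n-O(1)$;
\item in every dimension $d\ge2$ there are $N$ and $p$ for which $\beta$ has
no linear bound.
\end{itemize}
The first two statements come from an explicit description: for curves, the
moduli scheme is locally cut out by finitely many equations in the product
of a punctual Hilbert scheme and the arc scheme of
$\Hilb^{e_0}(\mathbb A^{N-1})$. This description also shows that, in
characteristic zero, the motivic Poincar\'e series of the truncations of all
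curves with polynomial $p$ is rational. A rationality statement appears in
\cite[Proposition 3.22]{Eli}, but the series evaluated there counts only
complete intersections. We do not prove rationality in positive
characteristic.

Flatness conditions on truncations go back to normal flatness and to the
Hilbert--Samuel strata of Hironaka and Bennett, \cite{Hir}, \cite{Ben}.
Towers of punctual Hilbert schemes, with their reduced structure, are used
to construct generic limits of ideals, see \cite{dFEM}. Where Elias uses
superficial elements we use the theorems of Macaulay and Gotzmann, as in the
construction of the projective Hilbert scheme in \cite{Got}.

The paper is organized as follows. Section~\ref{s1} bounds the order from
which the truncations of a singularity behave regularly, and extends the
lifting theorem of Elias to all dimensions. Section~\ref{s2} defines
families and compares the definition with the other natural ones.
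Section~\ref{s3} contains the construction of the moduli scheme. In
Section~\ref{s4} we relate curves to arcs, Theorem~\ref{arcs}, and apply the
theorems of Greenberg and of Denef and Loeser. In Section~\ref{s5} we compute
the tangent spaces and, using a theorem of Jelisiejew, we show that lifting
truncations in dimension $d$ is at least as hard as Artin approximation in
$d$ variables.

\section{Truncations of singularities.}\label{s1}

For a commutative ring $A$ we write $R_A=A[[X_1,\dots,X_N]]$,
$M=(X_1,\dots,X_N)$ and $S=A[X_1,\dots,X_N]=\bigoplus S_t$. A \emph{bundle}
is a finitely generated projective module. To an ideal $I\subset R_A$ we
attach
$$
\OO=R_A/I,\qquad \mm=M\OO,\qquad \OO_n=\OO/\mm^n,\qquad
G=\bigoplus_{t\ge0}\mm^t/\mm^{t+1}=S/I^*.
$$
The \emph{fibers} of $I$ are its extensions to $R_\kappa$, where $\kappa$
runs over the residue fields of $A$. If $A$ is a field and $I\subset M$, we
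call $I$ a \emph{singularity}. Its \emph{Hilbert polynomial} is the
polynomial $p$ with $\dim\OO_n=p(n-1)$ for $n\gg0$, and the polynomials that
arise in this way are \emph{admissible}. The letter $\kk$ denotes an
algebraically closed field, and $R=R_\kk$.

Fix an admissible $p$ and put $h(T)=p(T)-p(T-1)$. Since $p$ is the Hilbert
polynomial of the graded ring $G[X_0]$, it has a unique expression
$$
p(T)=\sum_{i=1}^{g}\binom{T+\nu_i-i+1}{\nu_i},\qquad
\nu_1\ge\dots\ge\nu_g\ge0.
$$
The integer $g$ is the Gotzmann number of $p$. That of $h$ is the number
$s\le g$ of positive $\nu_i$. For curves $p=e_0(T+1)-e_1$ and $s=e_0$. We
use the following theorems of Macaulay, Gotzmann and Green over a field,
\cite[4.2.10, 4.3.3, 4.3.2, 4.2.12]{BH}.
\begin{enumerate}
\item[(G1)] If $t\ge\max(s,1)$ and $V\subset S_t$ has codimension $h(t)$,
then $S_1V$ has codimension at most $h(t+1)$. If equality holds, then $S_jV$
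has codimension $h(t+j)$ for all $j\ge0$.
\item[(G2)] A saturated homogeneous ideal whose quotient has Hilbert
polynomial $p$ is $g$-regular.
\item[(G3)] If the field is infinite, $t\ge1$ and $\dim G_t\le t$, then
$G_t=xG_{t-1}$ for a general linear form $x$.
\end{enumerate}

The Koszul complex of $X_1,\dots,X_N$ induces complexes
\begin{align*}
\mathcal G(n):&\quad 0\to G_n\to G_{n+1}^N\to G_{n+2}^{\binom N2}\to\dots\to G_{n+N}\to0,\\
\mathcal K(n):&\quad 0\to \OO_n\to \OO_{n+1}^N\to \OO_{n+2}^{\binom N2}\to\dots\to \OO_{n+N}\to0.
\end{align*}
We compare them by Serre's filtration argument, \cite[Chapter IV]{Ser}.

\begin{lemma}\label{koszul}
Let $I$ be a singularity over a field $K$ with Hilbert polynomial $p$. Then
$I^*$ is $g$-regular, and for all $n\ge g$:
\begin{enumerate}
\item $\dim\OO_n=p(n-1)$;
\item $\mathcal G(n)$ is exact;
\item the cohomology of $\mathcal K(n)$ is $\Ext^\bullet_{R_K}(K,\OO)$.
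\end{enumerate}
If $\OO$ is Cohen--Macaulay of dimension one, then (1)--(3) hold for all
$n\ge e_0$.
\end{lemma}

\begin{proof}
The ideal $I^*S[X_0]$ is saturated, because $X_0$ is not a zero divisor
modulo it. By (G2) it is $g$-regular, and so is $I^*$. Thus $G[X_0]$ is
$(g-1)$-regular of positive depth, and its Hilbert function
$t\mapsto\dim\OO_{t+1}$ equals $p(t)$ for $t\ge g-1$. This is (1).

The $i$-th cohomology of $\mathcal G(n)$ is $\Tor^S_{N-i}(K,G)_{n+N}$, which
vanishes for $n+i\ge g$. This is (2). The Koszul complex of $\OO$ maps onto
$\mathcal K(n)$ with kernel $\mm^n\to(\mm^{n+1})^N\to\cdots$. This kernel is
complete and separated for a filtration with graded pieces $\mathcal G(t)$,
$t\ge n$. Hence it is exact, and (3) follows.

For a Cohen--Macaulay curve, after extending $K$, there is a linear form $x$
such that $x:G_t\to G_{t+1}$ is bijective for all $t\ge e_0-1$, see
\cite[Lemma 1.1]{Eli}. This gives (1) for $n\ge e_0$. It also shows that
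$\mathcal G(n)$ is the cone of an isomorphism, which gives (2) and hence (3).
\end{proof}

Next we recall the criterion of Robbiano and Valla \cite{RV} for standard
bases, in a truncated form. We put $M^\infty=0$, and $M^j=R$ for $j\le0$.

\begin{lemma}\label{RV}
Let $f_i\in R$ be finitely many series with initial forms $F_i$ of degrees
$d_i$. Let the homogeneous vectors $(\Theta_{ji})_i$, with
$\deg\Theta_{ji}=\delta_j-d_i$, generate the syzygies of the $F_i$. For
$m\le\infty$ the following are equivalent:
\begin{enumerate}
\item[(a)] the ideals $(f_i)^*$ and $(F_i)$ agree in degrees $<m$;
\item[(b)] there are $\theta_{ji}\equiv\Theta_{ji}\bmod M^{\delta_j-d_i+1}$
with $\sum_i\theta_{ji}f_i\in M^m$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (a). The series $\sum_i\Theta_{ji}f_i$ has order $>\delta_j$. As long
as its order is $<m$, its initial form lies in $(F_i)$ and can be cancelled
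by adding terms of degree $>\delta_j-d_i$ to $\Theta_{ji}$. This gives (b).

Assume (b). Let $f=\sum b_if_i$ have order $t<m$, and put
$u=\min(\ord b_i+d_i)$. If $u<t$, the parts of degree $u-d_i$ of the $b_i$
form a syzygy $(\sum_jP_j\Theta_{ji})_i$, with $P_j$ homogeneous of degree
$u-\delta_j$. Replacing $b_i$ by $b_i-\sum_jP_j\theta_{ji}$ increases $u$ and
does not change $f$ modulo $M^m$. When $u=t$ the initial form of $f$ lies in
$(F_i)$.
\end{proof}

From now on we fix an integer $r\ge1$, the \emph{level}, and we put
$c=\max(r,s)$. The basic case is $r=g$.

\begin{definition}
For $n\ge r$, let $\Xi_n(A)$ be the set of ideals $J\supset M^n$ of $R_A$
such that $R_A/(J+M^t)$ is a bundle of rank $p(t-1)$ for $r\le t\le n$. Let
$a_{n+1}:\Xi_{n+1}\to\Xi_n$ be the map $J\mapsto J+M^n$. A singularity has
\emph{level $r$} if $\dim\OO_n=p(n-1)$ for all $n\ge r$. We denote by
$C_n\subset\Xi_n(\kk)$ the set of truncations $I+M^n$ of the singularities of
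level $r$ over $\kk$.
\end{definition}

If $J\in\Xi_n(A)$ and $r\le t<n$, then $G_t=\ker(\OO_{t+1}\to\OO_t)$ is a
bundle of rank $h(t)$. Both $G_t$ and $J^*_t$ then commute with base change.

\begin{lemma}\label{growth}
Let $J\in\Xi_n(A)$ and $c\le t<n$. The fibers of $Q=S_{t+1}/S_1J^*_t$ have
dimension at most $h(t+1)$. If $t+1<n$, then $J^*_{t+1}=S_1J^*_t$.
\end{lemma}

\begin{proof}
The first assertion is (G1). By Nakayama's lemma $Q$ is locally generated by
$h(t+1)$ elements. If $t+1<n$, then $Q$ maps onto the bundle $G_{t+1}$ of
rank $h(t+1)$, so this map is an isomorphism.
\end{proof}

The proof of the next theorem is that of \cite[Theorem 1.9]{Eli}, with
Gotzmann's theorems supplying the bounds. It uses Artin's theorem
\cite[Theorem 6.1]{Art}: given a system of polynomial equations and an
integer $n$, there is an $m$ such that every solution in $R$ modulo $M^m$ is
congruent modulo $M^n$ to a solution.

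\begin{theorem}\label{lifting}
For every $n\ge r$ there is an $m\ge n$ such that $J+M^n\in C_n$ for all
$J\in\Xi_m(\kk)$.
\end{theorem}

\begin{proof}
Let $m\ge c+2$ and $J\in\Xi_m(\kk)$, and let $\tilde J\subset S$ be generated
by the $J^*_t$ with $t\le c$. By Lemma~\ref{growth}, $\tilde J$ and $J^*$
agree in degrees $<m$. By (G1), $\tilde JR$ is a singularity of level $r$
with polynomial $p$.

Hence $\tilde J$ is $g$-regular. Its minimal generators $F_i$ have degrees
$d_i\le g$ and their minimal syzygies have degrees $\delta_j\le g+1$, so the
numbers of both are bounded in terms of $N$ and $g$. Choose $f_i\in J$ with
initial forms $F_i$. Lemma~\ref{RV} gives a solution $(\theta,f)$ modulo
$M^m$ of the bilinear system $\sum_i\theta_{ji}f_i=0$. Only finitely many
such systems occur. So, if $m$ is large in terms of $n$, there is a solution
$(\theta',f')$ congruent to $(\theta,f)$ modulo $M^{\max(n,g+2)}$. By
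Lemma~\ref{RV}, $I=(f'_i)$ satisfies $I^*=\tilde J$, and thus has level $r$.
Finally $I+M^n\subset J+M^n$, and both have colength $p(n-1)$.
\end{proof}

We denote by $\beta_{p,r}(n)$ the least such $m$. It is a nondecreasing
function of $n$.

\section{Families of embedded singularities.}\label{s2}

\begin{definition}
A \emph{family of level $r$} with Hilbert polynomial $p$ over a ring $A$ is
an ideal $I\subset R_A$ such that $\OO_n$ is a bundle of rank $p(n-1)$ for
all $n\ge r$. We denote the set of these families by
$\underline{\HH}_{N,p,r}(A)$. It is a functor of $A$ under extension of
ideals.
\end{definition}

The definition contains no finiteness, closedness or flatness condition on
$I$ itself.

\begin{proposition}\label{closed}
A family $I$ is finitely generated, and $I=\bigcap_n(I+M^n)$. Consequently
$\underline{\HH}_{N,p,r}(A)=\varprojlim\Xi_n(A)$. If $A$ is Noetherian, then
$\OO$ is flat over $A$.
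\end{proposition}

\begin{proof}
The $A$-modules $(I+M^c)/M^c$ and $I^*_c$ are direct summands of finite free
modules. Lift finite sets of generators to elements $f_i\in I$ and
$f'_j\in I\cap M^c$. Let $f\in\bigcap(I+M^n)$. After subtracting a
combination of the $f_i$ we have $f\in M^c$. By Lemma~\ref{growth},
$I^*_t=S_{t-c}I^*_c$ for $t\ge c$. So we can cancel the terms of $f$ degree
by degree, and obtain $f=\sum b_jf'_j$ with $b_j\in R_A$. This proves the
first sentence.

It follows that $I$ is determined by its truncations. Conversely, a
compatible sequence $J_n\in\Xi_n(A)$ comes from $I=\bigcap J_n$, because
$R_A$ is complete. Finally
$\OO=\varprojlim\OO_n\cong\OO_r\times\prod_{t\ge r}G_t$ as an $A$-module,
and over a Noetherian ring a product of flat modules is flat.
\end{proof}

For a flat family it is enough to test one truncation. For first order
deformations of Cohen--Macaulay curves this is \cite[Proposition 4.2]{Eli}.

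\begin{proposition}\label{up}
Let $A$ be Noetherian and $r\ge g$. An ideal $I\subset R_A$ is a family of
level $r$ if and only if $\OO$ and $\OO_r$ are flat over $A$ and the closed
fibers of $I$ have Hilbert polynomial $p$.
\end{proposition}

\begin{proof}
The conditions are necessary by Proposition~\ref{closed}. Assume them, and
let $I_0\subset R_\kappa$ be a closed fiber. Flatness of $\OO$ gives
$I\otimes\kappa=I_0$. From the exact sequence
$$
0\to I\cap M^n\to I\oplus M^n\to R_A\to\OO_n\to0
$$
we see that $\Tor_1^A(\kappa,\OO_n)$ is the cokernel of
$I\cap M^n\to I_0\cap M^n$. Since $I_0^*$ is generated in degrees $\le g$, we
have $I_0\cap M^{n+1}=M(I_0\cap M^n)$ for $n\ge g$. So the cokernel, which is
zero for $n=r$, is zero for all $n\ge r$. Thus $\OO_n$ is a bundle, and its
rank is $p(n-1)$ by Lemma~\ref{koszul}.
\end{proof}

In positive depth, flatness also passes from high truncations to lower ones.

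\begin{proposition}\label{down}
A family of any level whose fibers have positive depth is a family of level
$g$. If $\deg p=1$, it is a family of level $e_0$.
\end{proposition}

\begin{proof}
Let $n\ge g$, or $n\ge e_0$ if $\deg p=1$, and let the family have level
$n+1$. We show that it has level $n$. By Lemma~\ref{koszul}(3), the first
differential $\phi:\OO_{n+1}\to\OO_{n+2}^N$ of $\mathcal K(n+1)$ is injective
on every fiber. Being a map of bundles, it is injective.

By Lemma~\ref{koszul}(2), the complex of bundles
$$
G_{n+1}^N\to G_{n+2}^{\binom N2}\to\dots\to G_{n+N}\to0
$$
is exact on every fiber, except at its first term. Hence the kernel $Z$ of
its first map is a direct summand of $G_{n+1}^N$ and commutes with base
change. The map $\phi$ sends $G_n\subset\OO_{n+1}$ into $Z$. The composite
$S_n\to G_n\to Z$ is surjective on every fiber, again by
Lemma~\ref{koszul}(2), so it is surjective. Thus $\phi$ maps $G_n$
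isomorphically onto $Z$, which is a direct summand of $\OO_{n+2}^N$.
Therefore $G_n$ is a direct summand of $\OO_{n+1}$, and $\OO_n$ is a bundle.
Its rank is given by Lemma~\ref{koszul}(1).
\end{proof}

\begin{example}\label{depthzero}
The depth hypothesis cannot be omitted. Let $p=1$, $A=\kk[u]/(u^m)$ and
$I=(X_1-u,X_2,\dots,X_N)$. Then $\OO=A$ and $\OO_n=A/(u^n)$, so $I$ has level
$m$ and no smaller level. Suppose that a scheme represented the functor of
families of unspecified level. These families are compatible as $m$ varies,
so they would come from one family over $\kk[[u]]$, whose level would bound
all $m$. Hence there is no such scheme. See \cite{Skj} for a related failure
of representability.
\end{example}

\section{Moduli space of singularities.}\label{s3}

\begin{proposition}\label{affine}
The functor $\Xi_n$ is represented by a quasi-projective scheme over
$\mathbb Z$. The morphism $a_{n+1}:\Xi_{n+1}\to\Xi_n$ is affine for all
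$n\ge c+1$.
\end{proposition}

\begin{proof}
Consider the Grassmannian of quotients of rank $p(n-1)$ of
$\mathbb Z[X]/M^n$. That the kernel be an ideal is a closed condition. That a
finitely presented module be a bundle of a given rank is a locally closed
condition, given by Fitting ideals. This proves the first assertion.

Let $n\ge c+1$ and $J\in\Xi_n(A)$. We must show that the liftings of $J$ to
$\Xi_{n+1}$, over variable $A$-algebras, form an affine $A$-scheme. The
module $Q=S_n/S_1J^*_{n-1}$ commutes with base change, and its fibers have
dimension at most $h(n)$ by Lemma~\ref{growth}. Hence the condition that $Q$
be a bundle of rank $h(n)$ is \emph{closed}: it is the vanishing of the
Fitting ideal of index $h(n)-1$. By the same lemma, it holds over every
algebra over which $J$ lifts. So we may replace $A$ by a quotient and assume
that it holds.

Put $J_0=M(J\cap M^{n-1})$. Then $M^{n+1}\subset J_0\subset M^n$ and
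$M^n/J_0=Q$. We have an exact sequence of bundles, compatible with base
change,
$$
0\to Q\to J/J_0\to J/M^n\to0.
$$
A lifting $J'$ satisfies $J'+M^n=J$ and, by Lemma~\ref{growth},
$J'\cap M^n=J_0$. So $J'/J_0$ is an $R_A$-submodule complementary to $Q$.
Conversely, for any such complement $R_A/J'$ is an extension of $R_A/J$ by
$Q$, so $J'\in\Xi_{n+1}(A)$. The complements correspond to the $A$-linear
maps $\rho:J/J_0\to Q$ with $\rho|_Q=\mathrm{id}$ and $\rho\circ X_i=0$ for
all $i$. These equations define a closed subscheme of the total space of the
bundle $\Hom_A(J/J_0,Q)$, which is affine.
\end{proof}

\begin{theorem}\label{main}
Let $p$ be an admissible polynomial of any degree, and let $r\ge1$.
\begin{enumerate}
\item The functor $\underline{\HH}_{N,p,r}$ is represented, on the category
of all commutative rings, by the scheme $\HH_{N,p,r}=\varprojlim\Xi_n$. This
scheme is affine over the quasi-projective $\mathbb Z$-scheme $\Xi_{c+1}$.
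\item The points of $\HH_{N,p}:=\HH_{N,p,g}$ with values in a field are all
the singularities with Hilbert polynomial $p$.
\item The Betti numbers of $\OO$ are upper semicontinuous on $\HH_{N,p,r}$.
In particular the loci of depth $\ge j$, and the Cohen--Macaulay, Gorenstein
and complete intersection loci, are open.
\item Let $r\ge g$, or $\deg p=1$ and $r\ge e_0$. The open subscheme
$\HH^+_{N,p}\subset\HH_{N,p,r}$ of positive depth does not depend on $r$. Its
$A$-points are the ideals of $R_A$ with fibers of positive depth such that
$\OO_n$ is a bundle of rank $p(n-1)$ for $n\gg0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{affine} and \cite[8.2.3]{EGA}, the limit of the $\Xi_n$
exists in the category of schemes and is affine over $\Xi_{c+1}$. By
Proposition~\ref{closed} it represents $\underline{\HH}_{N,p,r}$. This is
(1), and (2) is Lemma~\ref{koszul}(1).

For $n=\max(r,g)$, the complex $\mathcal K(n)$ is a complex of bundles on
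$\Xi_{n+N}$. By Lemma~\ref{koszul}(3), at each point of $\HH_{N,p,r}$ the
dimension of its $i$-th cohomology is the $(N-i)$-th Betti number of $\OO$.
This gives the semicontinuity. Since $\dim\OO=\deg p$ is constant, each of
the loci in (3) is defined by upper bounds on Betti numbers. Finally, (4) is
Proposition~\ref{down}.
\end{proof}

By Proposition~\ref{closed}, the universal family is given over each affine
open set by a finitely generated ideal. By Theorem~\ref{lifting} and
Chevalley's theorem, $C_n$ is a constructible subset of $\Xi_n\otimes\kk$.

\begin{remark}
Let $\deg p=1$. The families of \cite{Eli} are the flat families of level
$e_0+1$ with Cohen--Macaulay closed fibers, over $\kk$-algebras of finite
type. By Proposition~\ref{closed} and Theorem~\ref{main}, they are the points
of $\HH^+_{N,p}$ with values in such algebras. So we recover
\cite[Theorem 3.8]{Eli}.

In \cite{Eli} the maps $a_n$ are shown to be affine for $n\ge e_0+4$. Taking
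$r=e_0$ we get $n\ge e_0+2$, and this is optimal: for plane curves
$\Xi_{e_0}=\Spec\mathbb Z$ and $\Xi_{e_0+1}=\mathbb P^{e_0}$.
\end{remark}

\section{Curve singularities and arcs.}\label{s4}

In this section $p=e(T+1)-e_1$ with $e\ge1$, and $r\ge e$. We make no
assumption on the depth. Put $x=X_1$, and let $Y=\Hilb^e(\mathbb A^{N-1})$,
where the coordinates of $\mathbb A^{N-1}$ are $z=(z_2,\dots,z_N)$. The jet
scheme $Y_m$ is defined by $Y_m(A)=Y(A[x]/(x^m))$. Its points are the
quotient algebras $B$ of $A[x,z]/(x^m)$ that are bundles of rank $e$ over
$A[x]/(x^m)$. A point of the arc scheme $Y_\infty=\varprojlim Y_m$ is a
compatible sequence of such algebras, and we identify it with the limit $B$,
a bundle of rank $e$ over $A[[x]]$. For $m\le\infty$ we have a homomorphism
$$
\psi:R_A\to B,\qquad X_1\mapsto x,\quad X_i\mapsto xz_i\quad(i\ge2).
$$
An algebra of dimension $e$ over a field is spanned by the monomials of
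degree $\le e-1$ in its generators. By Nakayama's lemma, the monomials of
degree $\le e-1$ in $z$ generate $B$ over $A[[x]]$. Therefore
\begin{equation}\label{onto}
\psi(M^t)=x^tB\qquad\text{for all }t\ge e-1.
\end{equation}

For $m\ge r+2$, let $U_m\subset\Xi_m$ and $U\subset\HH_{N,p,r}$ be the open
subschemes where $x:G_r\to G_{r+1}$ is bijective. On $U_m$ the map
$x:G_t\to G_{t+1}$ is surjective, hence bijective, for $r\le t\le m-2$. By
(G3), the translates of $U_m$ under linear changes of coordinates cover
$\Xi_m\otimes\kk$, and likewise for $U$. The next lemma is a truncated and
relative form of Northcott's first neighborhood ring, \cite{Nor}.

\begin{lemma}\label{blowup}
There are morphisms $\lambda_m:U_m\to Y_{m-r-2}$, compatible with truncation,
with the following properties for $J\in U_m(A)$.
\begin{enumerate}
\item The map $\psi:R_A\to\lambda_m(J)$ vanishes on $J$.
\item If $B\in Y_m(A)$ and $\psi:R_A\to B$ vanishes on $J$, then
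$\lambda_m(J)=B/x^{m-r-2}B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $P=\mm^r\subset R_A/J$. It is a bundle of rank $e$ over $A[x]/(x^{m-r})$,
and $x^jP=\mm^{r+j}$. Multiplication by $x$ is an isomorphism from
$P/x^{m-r-1}P$ onto $xP=\mm P$. So there is a unique endomorphism $z_i$ of
$P/x^{m-r-1}P$ with $xz_i(u)=X_iu$ in $P$. We have $x^2z_iz_j(u)=X_iX_ju$ in
$P$, so the $z_i$ commute on $P'=P/x^{m-r-2}P$. Thus $P'$ is an
$A[x,z]$-module.

If $u$ is a monomial of degree $r-1$, then $z_i(xu)=X_iu$, as we see by
multiplying by $x$. Hence every monomial of degree $r$ is obtained from $x^r$
by applying the $z_i$, and $x^r$ generates $P'$. We define $\lambda_m(J)$ to
be the quotient of $A[x,z]$ by the annihilator of $P'$. The construction
commutes with base change and with truncation. Under the isomorphism
$\lambda_m(J)\cong P'$ the element $\psi(f)$ corresponds to $fx^r$, which
proves (1).

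In (2), by \eqref{onto}, $\psi$ induces a surjection
$P\to x^rB\cong B/x^{m-r}B$ of $A$-bundles of the same rank. It is therefore
an isomorphism. It sends $x^r$ to $1$, and modulo $x^{m-r-2}$ it commutes
with the $z_i$.
\end{proof}

\begin{theorem}\label{arcs}
The scheme $U$ is isomorphic to the closed subscheme
$$
\{(J,B):\psi(J)\subset x^rB\}\subset\Xi_r\times Y_\infty,
$$
which is the preimage of a closed subscheme of $\Xi_r\times Y_r$. The family
attached to $(J,B)$ is $I=J\cap\ker\psi$, and
\begin{equation}\label{trunc}
I+M^n=J\cap\psi^{-1}(x^nB)\qquad\text{for all }n\ge r.
\end{equation}
The projection identifies $U\cap\HH^+_{N,p}$ with the locally closed
subscheme of $Y_\infty$ where $B/\psi(R_A)$ is a bundle of rank $e_1$ over
$A$.
\end{theorem}

\begin{proof}
Let $(J,B)$ satisfy the condition, and put $I=J\cap\ker\psi$. Since
$M^n\subset J$, formula \eqref{trunc} follows from \eqref{onto}. It gives
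$I+M^r=J$, and $G_t\cong x^tB/x^{t+1}B$ for $t\ge r$. Hence $I\in U(A)$.

Conversely let $I\in U(A)$, and put $J=I+M^r$ and
$B=\varprojlim\lambda_m(I+M^m)$. By Lemma~\ref{blowup}(1), $\psi(I)=0$. So
$\psi(J)\subset x^rB$ and $I\subset J\cap\ker\psi$. Both sides of the last
inclusion are families of level $r$ with polynomial $p$. They have the same
truncations, so they are equal. Together with Lemma~\ref{blowup}(2), this
shows that the two constructions are inverse to each other.

Over a field, $(\ker\psi)/I$ embeds in $R_A/J$ and so has finite length,
while $x$ is not a zero divisor in $B$. Thus $\OO$ has positive depth if and
only if $I=\ker\psi$. As $\psi^{-1}(x^rB)=\ker\psi+M^r$, this means that
$R_A/J\to B/x^rB$ is injective. Over a ring, this map of bundles is injective
on all fibers if and only if it is split injective. In that case its cokernel
$B/\psi(R_A)$ is a bundle of rank $er-p(r-1)=e_1$, and
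$J=\psi^{-1}(x^rB)$. Conversely, if $B/\psi(R_A)$ is a bundle of rank $e_1$,
then $\psi^{-1}(x^rB)\in\Xi_r(A)$, and it defines a point of
$U\cap\HH^+_{N,p}$.
\end{proof}

Let $\gamma(n)$ be the least $m\ge n$ such that every point of $Y_m(\kk)$
agrees modulo $x^n$ with a point of $Y_\infty(\kk)$. By Greenberg's theorem
\cite{Gre}, $\gamma$ is bounded by a linear function. Let $\bar\beta(n)$ be
the maximum of $\beta_{p,e}(n)$ over the admissible $p=e(T+1)-e_1$ with
$0\le e_1\le e(e-1)$. Up to shifts, these two functions coincide.

\begin{theorem}\label{linear}
\begin{enumerate}
\item For all $n\ge r$ we have $\beta_{p,r}(n)\le\gamma(n)+r+2$. In
particular $\beta_{p,r}(n)=O(n)$.
\item For all $n\ge1$ we have $\gamma(n)\le\bar\beta(n+e+2)$.
\item If $N\le3$ or $e\le3$, then $\beta_{p,r}(n)\le n+r+2$ for all $n\ge r$.
In all other cases $\bar\beta(n)\ge2n-2e-5$ for all $n\ge e+4$.
\end{enumerate}
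\end{theorem}

\begin{proof}
(1) Let $m=\gamma(n)+r+2$ and $J\in\Xi_m(\kk)$. After a linear change of
coordinates, $J\in U_m(\kk)$. Choose an arc $B$ that agrees with
$\lambda_m(J)$ modulo $x^n$. Then $\psi(J)\subset x^nB$, so the pair
$(J+M^r,B)$ defines a point $I$ of $U$. By \eqref{trunc},
$J+M^n\subset I+M^n$, and these ideals have the same colength.

(2) Take $r=e$, and put $n'=n+e+2$ and $m=\bar\beta(n')$. Let $B\in Y_m(\kk)$,
$J=\ker\psi$ and $e_1=\dim B/\psi(R)$. By \eqref{onto}, $e_1\le e(e-1)$, and
$R/(J+M^t)=\psi(R)/x^tB$ has dimension $et-e_1$ for $e\le t\le m$. So
$J\in U_m(\kk)$ for $p=e(T+1)-e_1$. This polynomial is admissible, by the
first paragraph of the proof of Theorem~\ref{lifting}, which uses only
$h=e$. Hence there is $I\in U(\kk)$ with $I+M^{n'}=J+M^{n'}$. By
Lemma~\ref{blowup}(2), the arc of $I$ agrees with $B$ modulo $x^n$.

(3) If $N\le3$, then $Y$ is smooth, \cite{Fog}. The same holds if $e\le3$,
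because a scheme of length $\le3$ is locally planar and hence unobstructed.
In these cases $\gamma(n)=n$, and we apply (1).

Otherwise $Y$ is singular. Indeed, the union of
$V((z_2,z_3,z_4)^2,z_5,\dots,z_N)$ and $e-4$ other reduced points is
smoothable, and the tangent space at it has dimension $e(N-1)+6$. Write the
complete local ring at a singular point as $\kk[[w]]/\fa$ with
$0\ne\fa\subset(w)^2$. Take $0\ne f\in\fa$, and a vector $v$ at which the
initial form of $f$ does not vanish. For $n\ge2$, the substitution
$w=vx^{n-1}$ defines a point of $Y_{2n-2}$, and $f$ is nonzero on every
vector of series congruent to $vx^{n-1}$ modulo $x^n$. So
$\gamma(n)\ge2n-1$, and we apply (2).
\end{proof}

We turn to motivic Poincar\'e series. Let $\operatorname{char}\kk=0$, let
$\mathcal M$ be the Grothendieck ring of $\kk$-varieties with the class $\LL$
of the affine line inverted, and let
$\mathcal M[T]_{loc}\subset\mathcal M[[T]]$ be the ring generated by
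$\mathcal M[T]$ and the series $(1-\LL^aT^b)^{-1}$, with $a\in\mathbb Z$ and
$b\ge1$. In characteristic zero an injective morphism preserves the class of
a constructible set.

We need the following result of Denef and Loeser. Let $W\subset\kk[[x]]^l$ be
defined by a first order formula whose quantifiers range over series. The
atomic conditions allowed are polynomial equations with coefficients in
$\kk$, linear inequalities between orders of such polynomials, and polynomial
equations between their first nonzero coefficients. By Pas's theorem,
\cite[Theorem 2.1]{DL}, $W$ is semi-algebraic. Its images $W_n$ modulo $x^n$
are constructible, and by \cite[Theorem 5.4]{DL}
\begin{equation}\label{DL}
\sum_n[W_n]T^n\in\mathcal M[T]_{loc}.
\end{equation}
This remains true if the polynomials have coefficients in $\kk[x]$. To see
it, replace the coefficient $x$ by a new variable $\xi$, subject to
$\xi\equiv x\bmod x^2$; this is a condition on the order and the first
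coefficient of $\xi$. The new set is $\{(\xi,f\circ\xi):f\in W\}$, and its
image modulo $x^n$ has class $[W_n]\LL^{n-2}$ for $n\ge2$.

\begin{theorem}\label{rational}
Let $\operatorname{char}\kk=0$, and let $C_n^+\subset C_n$ be the set of
truncations of Cohen--Macaulay curves. Then $\sum_{n\ge r}[C_n]T^n$ and
$\sum_{n\ge r}[C^+_n]T^n$ belong to $\mathcal M[T]_{loc}$.
\end{theorem}

\begin{proof}
Finitely many linear forms $L_1,\dots,L_q$ suffice to make one of the maps
$L_j:G_r\to G_{r+1}$ bijective at each point of $\Xi_{r+2}\otimes\kk$.
Partition the curves according to the first such $j$. It is enough to treat
one part $\Sigma$ and the terms with $n\ge r+2$. We choose coordinates with
$L_j=x$, so that $\Sigma\subset U(\kk)$.

\smallskip\noindent
\textbf{Step 1.} \emph{From ideals to modules.} Put $D=\kk[[x]]$,
$y=(X_2,\dots,X_N)=xz$, and
$$
F=\bigoplus_{|\alpha|\le r+1}Dy^\alpha\ \subset\
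E=\bigoplus_{|\alpha|\le r+1}Dz^\alpha .
$$
Then $F\subset R$, and $F\cap M^n=x^nE$ for $n\ge r+1$. For $I\in\Sigma$,
corresponding to $(J,B)$, put $\Lambda=I\cap F$. The map $\psi|_F$ extends to
a surjection $E\to B$. Its kernel $\Lambda'$ is a direct summand of $E$ of
rank $v=\operatorname{rank}E-e$, and
$x^{r+1}\Lambda'\subset\Lambda\subset\Lambda'$. By \eqref{trunc},
$$
(I+M^n)\cap F=\Lambda+x^nE.
$$
For $|\alpha|=r+1$ we can write $z^\alpha$ in $B$ as a polynomial of degree
$\le r$ in $z$ over $D$. This gives $f\in F\cap M^r$ with
$y^\alpha-xf\in\Lambda$. So $R=F+\Lambda R+xR$, and $R=F+\Lambda R$ by
completeness. In particular, every ideal containing $\Lambda$ is generated by
its intersection with $F$. Therefore
$$
I+M^n\longmapsto\bar\Lambda=(\Lambda+x^nE)/x^nE
$$
is injective. It is a morphism to a Grassmannian, since $\bar\Lambda$ is the
kernel of the surjection $F/x^nE\to R/(I+M^n)$. So we may count the spaces
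$\bar\Lambda$ instead of the truncations.

\smallskip\noindent
\textbf{Step 2.} \emph{From modules to bases.} Number the basis $z^\alpha$ of
$E$ as $\epsilon_1,\epsilon_2,\dots$, and order the monomials $x^i\epsilon_l$
lexicographically by $(i,l)$. The leading monomial of a vector is the
smallest one occurring in it. The leading monomials of $\Lambda$ form a set
$\{x^i\epsilon_l:l\in\sigma,\ i\ge i_l\}$, with $|\sigma|=v$ and
$i_l\le r+1$. There are finitely many such sets, and $\bar\Lambda$ determines
which one occurs. Fix one, and let $C'_n$ be the set of the corresponding
spaces $\bar\Lambda$.

Let $W\subset E^v$ be the set of tuples $(f_l)_{l\in\sigma}$ that are a basis
of $\Lambda$ for some $I\in\Sigma$, and in which $f_l$ has leading term
$x^{i_l}\epsilon_l$. If $\Lambda$ has the fixed set of leading monomials,
then any elements of $\Lambda$ with these leading terms are a basis. So the
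fiber of $W_n\to C'_n$ over $\bar\Lambda$ consists of all the tuples in
$\bar\Lambda$ with these leading terms. Now $C'_n$ lies in a single Schubert
cell, and $\dim\bar\Lambda=vn-\sum i_l$. Expressing each $f_l$ in the reduced
echelon basis of $\bar\Lambda$, we get
$$
[W_n]=[C'_n]\,\LL^{v^2n-\mu},
$$
where $\mu$ does not depend on $n$. The ring $\mathcal M[T]_{loc}$ is stable
under $T\mapsto\LL^{-v^2}T$. It remains to check that \eqref{DL} applies to
$W$.

\smallskip\noindent
\textbf{Step 3.} \emph{A formula for $W$.} An arc $B$ is given by commuting
matrices $Z_2,\dots,Z_N$ of size $e$ over $D$ and a vector $w\in D^e$ such
that the $Z^\alpha w$, $|\alpha|<e$, span $D^e$. Then $\psi(f)=f(x,xZ)w$ for
$f\in F$. An ideal $J\in\Xi_r(\kk)$ is given by a basis of the $D$-module
$\Gamma=J\cap F$. The conditions on $\Gamma$ are that it contain
$F\cap M^r$, that it be stable modulo $M^r$ under the $X_i$, and that its
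determinant in $F$ have order $p(r-1)$. By Theorem~\ref{arcs}, the modules
$\Lambda$ are the modules $\Gamma\cap\ker\psi$ with
$\psi(\Gamma)\subset x^rD^e$.

The map $L_i:G_r\to G_{r+1}$ is bijective if and only if $\det L_i(1,Z)$ has
order zero, and this describes $\Sigma$. Being a basis of $\Lambda$ is a
first order condition. The conditions on leading terms concern the orders and
first coefficients of the coordinates of the $f_l$. So $W$ is defined by a
formula of the required kind. For $C_n^+$ we add the condition
$\Lambda=F\cap\ker\psi$, which by Step 1 is equivalent to $I=\ker\psi$.
\end{proof}

\begin{remark}
Rationality fails in dimension $d\ge2$. For smooth hypersurfaces in
$(\kk^{d+1},0)$ we have $\dim C_n=\binom{n-1+d}{d}-1$ for $n\ge2$, whereas
the virtual dimension of the $n$-th coefficient of a series in
$\mathcal M[T]_{loc}$ is at most linear in $n$.
\end{remark}

\section{Local properties of the moduli space.}\label{s5}

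We return to arbitrary dimension and characteristic. We take $r=g$ and write
$\beta_p=\beta_{p,g}$.

\begin{proposition}
The tangent space of $\HH_{N,p}\otimes\kk$ at a singularity $I\subset R$ is
$$
\{\varphi\in\Hom_R(I,\OO):\varphi(I\cap M^g)\subset\mm^g\}.
$$
\end{proposition}

\begin{proof}
The flat deformations $I'$ of $I$ over $\kk[\varepsilon]$ correspond to the
maps $\varphi\in\Hom_R(I,\OO)$, with $f+\varepsilon f'\in I'$ if and only if
$f\in I$ and $f'$ represents $\varphi(f)$. By Proposition~\ref{up} and its
proof, $I'$ is a family if and only if $I'\cap M^g\to I\cap M^g$ is
surjective. This is the stated condition.
\end{proof}

Let $D=\kk[[x_1,\dots,x_d]]$, with maximal ideal $\nn$. For a $\kk$-point $v$
of a $\kk$-scheme $V$ of finite type, let $\alpha_v(n)$ be the least $m\ge n$
such that every $D/\nn^m$-point of $V$ centered at $v$ agrees modulo $\nn^n$
with a $D$-point. This \emph{Artin function} is finite by \cite{Art}, and
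depends only on the complete local ring at $v$. It is unchanged by smooth
morphisms, and it does not increase on passing to a retract. For a product it
is the maximum of the functions of the factors.

The proof of Theorem~\ref{lifting} bounds $\beta_p$ by Artin functions. We
now prove a converse, using two known results. The first is
\cite[Theorem 1.3]{Jel}: for every scheme $V$ of finite type over $\mathbb Z$
and every point $v\in V$, there are smooth morphisms of pointed schemes of
finite type $(V,v)\leftarrow(V'',v'')\to(V',v')$ such that $V'$ is a retract
of an open subscheme of the Hilbert scheme of points of
$\mathbb A^{16}_{\mathbb Z}$. The second is \cite{ST}: the Cohen--Macaulay
local rings of given dimension and multiplicity have only finitely many
Hilbert functions.

\begin{theorem}\label{universal}
Let $d\ge1$ and $N=d+16$. Let $V$ be a scheme of finite type over
$\mathbb Z$, and let $v$ be a point of $V$ with values in the prime field of
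$\kk$. There are an integer $e$ and a finite set $\mathcal P$ of admissible
polynomials of degree $d$ such that
$$
\alpha_v(n)\le\max_{p\in\mathcal P}\beta_p(en)\qquad\text{for }n\gg0.
$$
\end{theorem}

\begin{proof}
The fiber of $V''$ over $v$ has a $\kk$-point. Its image in $V'$, followed by
the section of the retraction, is a $\kk$-point $\zeta$ of the Hilbert scheme
with $\alpha_v\le\alpha_\zeta$. The complete local ring at $\zeta$ is the
completed tensor product of those at the connected components of $\zeta$. So
it is enough to bound $\alpha_\zeta$ when $\zeta$ is defined by an ideal
$\fa\subset\kk[[y_1,\dots,y_{16}]]$ of colength $e$.

Put $R=D[[y]]$. The $D$-points centered at $\zeta$ are the ideals
$I_0\subset R$ such that $R/I_0$ is free over $D$ and
$I_0+\nn R=\fa R+\nn R$. These rings are Cohen--Macaulay of dimension $d$ and
multiplicity at most $e$, so their Hilbert polynomials form a finite set
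$\mathcal P$. Fix $q\ge g+N+2$ for the Gotzmann numbers $g$ of all
$p\in\mathcal P$. Let $n\ge\alpha_\zeta(q)$ and
$m=\max_{p\in\mathcal P}\beta_p(en)$.

Let $\fb\supset\nn^mR$ be the ideal of a $D/\nn^m$-point centered at $\zeta$.
It agrees modulo $\nn^q$ with a $D$-point $I_0$. Let $p$ be the Hilbert
polynomial of $I_0$. We claim that $\fb+M^m\in\Xi_m(\kk)$. The argument is a
perturbation of syzygies, in the spirit of \cite{Eis}.

Let $f_i\in I_0$ lift minimal generators of $I_0^*$. By Lemma~\ref{RV}, the
minimal syzygies of these generators, which have degrees $\le g+1$, lift to
relations $\sum_i\theta_{ji}f_i=0$. Choose $f'_i\in\fb$ congruent to $f_i$
modulo $\nn^qR$. Since $R/\fb$ is flat over $D/\nn^m$,
$$
\fb\cap\nn^qR=\nn^q\fb+\nn^mR.
$$
By Nakayama's lemma $\fb=(f'_i)+\nn^mR$. Moreover $\sum_i\theta_{ji}f'_i$
lies in $\fb\cap\nn^qR$. So after changing the $\theta_{ji}$ by elements of
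$\nn^qR$, these sums lie in $\nn^mR\subset M^m$. By Lemma~\ref{RV}, $\fb^*$
and $I_0^*$ agree in degrees $<m$, which proves the claim.

Hence there is a singularity $I$ with polynomial $p$ and
$I+M^{en}=\fb+M^{en}$. It agrees with $I_0$ modulo $M^{g+N}$, so $R/I$ is
Cohen--Macaulay by Lemma~\ref{koszul}(3). We have
$M^e\subset\fa R+\nn R=\fb+\nn R$, so Nakayama's lemma gives
$I+\nn R=\fa R+\nn R$. Thus $x_1,\dots,x_d$ is a system of parameters of
$R/I$, and $R/I$ is free of rank $e$ over $D$. Finally
$M^{en}\subset\fb+\nn^nR$, so $I+\nn^nR\subset\fb+\nn^nR$. Both quotients are
free of rank $e$ over $D/\nn^n$, so the two ideals are equal. Therefore
$\alpha_\zeta(n)\le m$.
\end{proof}

It follows that the linear bound of Theorem~\ref{linear} does not extend
beyond curves. The example in the proof below is Rond's counterexample to the
linearity of Artin functions, \cite{Ron}, written so as to cover
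characteristic two.

\begin{corollary}
For every $d\ge2$ there is an admissible polynomial $p$ of degree $d$, with
$N=d+16$, such that $\limsup_n\beta_p(n)/n^2>0$.
\end{corollary}

\begin{proof}
Let $v$ be the origin of the hypersurface
$\Phi=w_1^2+w_3w_1w_2-w_4w_2^2=0$. For $j\ge1$ put $w_3=x_2$ and
$w_4=x_1^{2j+1}$. In $D[\eta]/(\eta^2-w_3\eta-w_4)$ define $w_1,w_2$ by
$\eta^{j+1}=w_1+w_2\eta$. Taking norms gives $\Phi(w)=(-w_4)^{j+1}$, which
has order $(2j+1)(j+1)$. Modulo $w_4$ we have $w_1\equiv0$ and
$w_2\equiv x_2^j$.

Suppose that $\Phi(w')=0$ and $w'\equiv w\bmod\nn^{2j+2}$. Then $w'_2\ne0$,
and $u=w'_1/w'_2$ satisfies $u^2+w'_3u=w'_4$. So $u\in D$, because $D$ is
normal. In the discrete valuation ring $D/(w'_3,x_3,\dots,x_d)$ we get
$u^2=w'_4$, although $w'_4$ has odd order $2j+1$ there. This contradiction
shows that $\alpha_v(2j+2)>(2j+1)(j+1)$, and we conclude by
Theorem~\ref{universal}.
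\end{proof}

\end{document}
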